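\documentclass[a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\MU}{\mathcal{U}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Packing stability from Banyaga's simplicity theorem}
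\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Edtmair's theorem that every compact, connected symplectic $4$-manifold with smooth boundary is fully filled by all sufficiently thin ellipsoids, and hence satisfies ball packing stability. The original proof depends on a quantitative perfectness theorem for Hamiltonian diffeomorphisms of surfaces with boundary, on singular inflation, and on a stratification into perturbed frusta. We replace these by Banyaga's classical simplicity theorem together with a Baire category argument, by an explicit spiral embedding, and by a Hamiltonian flow which collects a thin layer over a single disc.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ball packing stability}

Let $(M,\omega)$ be a compact, connected symplectic $4$-manifold. Write $p_k(M)$ for the supremum of the fractions of its volume that can be covered by $k$ disjoint closed balls of equal size, symplectically embedded in the interior. McDuff and Polterovich \cite{mp94} showed that $p_k(M)$ tends to $1$. Biran \cite{bir99} discovered that it is eventually equal to $1$ if $M$ is closed and $[\omega]$ is rational. His result was extended to higher dimensions by Buse and Hind \cite{bh13} and to all closed $4$-manifolds by Buse, Hind, and Opshtein \cite{bho16}. It fails for some open manifolds of finite volume \cite{ch}. The case of smooth boundary was settled by Edtmair \cite{edt}.

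\begin{introthm}[Ball packing stability \cite{edt}]
\label{thm:A}
If $M$ is a compact, connected symplectic $4$-manifold whose boundary is smooth or empty, then $p_k(M)=1$ for all sufficiently large $k$.
\end{introthm}

\subsection{Ellipsoid embedding stability}

Let $E(a,b)=\{\pi|z_1|^2/a+\pi|z_2|^2/b\leq 1\}\subset\BC^2$, which has volume $ab/2$. Write $p_a^E(M)$ for the supremum of the fractions of the volume of $M$ covered by a scaled copy of $E(1,a)$ embedded in the interior. Since $k$ equal balls fully fill $E(1,k)$ \cite[Lemma 4.1]{bh11}, Theorem \ref{thm:A} follows from the next statement, which is the main result of \cite{edt}.

\begin{introthm}[Ellipsoid embedding stability \cite{edt}]
\label{thm:B}
If $M$ is a compact, connected symplectic $4$-manifold whose boundary is smooth or empty, then $p_a^E(M)=1$ for all sufficiently large real $a$.
\end{introthm}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm:B}. As in \cite{edt}, no condition is imposed on $[\omega]$ or on the characteristic foliation of the boundary. Apart from standard tools (Moser's argument, neighbourhood theorems, transversality, Morse theory), we use the following published results. Here $\Ham_c(\BD)$ is the group of compactly supported Hamiltonian diffeomorphisms of an open disc.

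\begin{enumerate}[(I)]
\item \label{ext:banyaga} The kernel of the Calabi homomorphism $\Ham_c(\BD)\to\BR$, $\varphi_K^1\mapsto\int K\,dt\wedge\omega$, is a simple group (Banyaga \cite{ban78}).
\item \label{ext:smale} The group $\Ham_c(\BD)$ is simply connected (Smale \cite{sma59}, combined with Moser's argument).
\item \label{ext:pettis} If $\MS$ is a non-meagre analytic subset of a Polish group, then $\MS^{-1}\MS$ is a neighbourhood of the identity (Lusin--Sierpi\'nski and Pettis \cite[Theorems 21.6 and 9.9]{kec95}).
\item \label{ext:bh} Theorem \ref{thm:B} holds when $M$ is an ellipsoid (Buse--Hind \cite[Theorem 1.1]{bh13}).
\end{enumerate}
Holomorphic curves enter only through \eqref{ext:bh}, in the last line of the proof, where we pass from one value of $a$ to all large values.

\subsection{Overview of the proof and outline of the paper}

We keep the basic plan of \cite{edt}. The manifold is cut into subgraphs of Hamiltonians on surfaces. A factorization into conjugates of a rotation cuts these into toric pieces. The toric pieces are filled with thin ellipsoids, which are then joined along ribbons. Section \ref{sec:necklaces} sets up the joining. Each of the three main steps is then carried out differently.

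In Section \ref{sec:affine} we fill the toric pieces by an explicit spiral. The spiral comes with as many ribbons to the boundary as we need, so no inflation relative to a divisor is required.

In Section \ref{sec:subgraphs} we treat the subgraph of a positive Hamiltonian on a disc. Banyaga's theorem decomposes such a subgraph once a large constant has been added to the Hamiltonian, and the difficulty is to control this constant. In \cite{edt} this is done with the smooth perfectness theorem of \cite{edtb}, whose proof uses the Nash--Moser theorem. We observe that, by Baire's theorem, one constant works on a whole $C^\infty$ neighbourhood of zero. Its size is irrelevant, because rescaling a short time slice makes the available height as large as we like. Only compactly supported diffeomorphisms of a disc are factored.

In Section \ref{sec:products} we treat products $[0,1]\times Y$. A Hamiltonian flow turns a thin layer over $Y$ into one bump over a transverse disc. The thin rim of the bump is cut into sectors, which are moved along characteristics onto its thick part. This replaces the frusta and the stratification of \cite[\S\S7, 9]{edt}. Section \ref{sec:proof} concludes by Morse theory.

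\subsection{Relation to earlier work}

We use no result of \cite{edt} or \cite{edtb}, but we take several ideas from \cite{edt}. These are the calculus of subgraphs, the factorization into half turns, the rescaling of thin slices, the pushing of a set off a slit, and the treatment of critical points. Our necklaces and fillable domains are variants of the ribbon complexes and $\partial$-tame packings of that paper. Lemma \ref{lem:rearrange} is the embedding technique of Traynor \cite{tra95} and Schlenk \cite{sch03}. The spiral is a form of symplectic folding \cite{lm95}; a different direct embedding of $E(1,d^2)$ into a ball appears in \cite{mcd09}. The use of \eqref{ext:pettis} is standard in the theory of automatic continuity. Single transverse discs in general position come from Ishii's flow-spines \cite{ish86}.

The Baire argument gives no estimate for the stability threshold, and it does not recover the smooth dependence proved in \cite{edtb}. We do not revisit the applications to Weyl laws or the counterexample with rough boundary in \cite{edt}.

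\section{Necklaces}
\label{sec:necklaces}

In this section we define fillable domains and show that fillability is preserved by gluing and by the removal of slits.

\subsection{Conventions}

We use coordinates $w=(s,t)$ and $z$ on $\BR^2\times\BC$, and put $x=\pi|z|^2$ and $y=\arg z/2\pi$. The symplectic form is $ds\wedge dt+dx\wedge dy$, and $\iota_{X_H}\omega=dH$. The open disc $\{x<A\}$ is denoted by $\BD_A$. All embeddings and charts are symplectic unless stated otherwise. An embedding of a compact set is understood to be defined on a neighbourhood of it.

A \emph{domain} is a symplectic $4$-manifold $U$ of finite volume, not necessarily compact. It may have boundary, and corners modelled on $\{s,t\geq0\}\times\BC$. We write $\partial U$ for the smooth part of the boundary, and we continue characteristics across corners.

For a positive function $H$ on $[0,1]\times F$, where $F$ is a symplectic surface without boundary, the \emph{box} over $F$ is
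\[
D(H)=\{(s,t,z)\in\BR\times[0,1]\times F\mid 0\leq s\leq H(t,z)\}.
\]
Its four faces are the bottom, the top, and the two ends $t=0,1$. A box over any other time interval is of this form after a linear change of $(s,t)$. If the flow $\varphi_H^t$ is defined on $F$, then
\[
f_H(s,t,z)=\bigl(s+H(t,\varphi_H^t z),\,t,\,\varphi_H^t z\bigr)
\]
is a symplectomorphism. It carries $D(G)$ to the region between the graphs of $H$ and $H\#G\coloneqq H+G\circ(\varphi_H^t)^{-1}$. The operation $\#$ is a group law with inverse $\overline H=-H\circ\varphi_H^t$, and $\overline H\#G=(G-H)\circ\varphi_H^t$.

We use the coisotropic neighbourhood theorem \cite{got82} in the following relative form.
\begin{itemize}
\item[(N)] Let $d$ be a compact disc, possibly with corners. Suppose that $[t_0,t_1]\times d$ is smoothly embedded in a hypersurface $Y$ so that $\omega$ pulls back to the area form of $d$. Then this embedding extends to a Darboux chart $(s,t,z)$ in which $Y=\{s=0\}$. The extension may be prescribed near $t=t_0$ and $t=t_1$.
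\end{itemize}

\begin{lemma}
\label{lem:rearrange}
Let $\Delta_1\subset\dots\subset\Delta_m$ be smooth closed discs in the plane, each contained in the interior of the next. Let $O_1\subset\dots\subset O_m$ be connected open subsets of a symplectic surface with $\area\Delta_j<\area O_j$. Then some embedding $\sigma$ of $\Delta_m$ satisfies $\sigma(\Delta_j)\subset O_j$ for all $j$.

The same holds for half discs in a half plane and a surface with boundary. In this case we may prescribe the germ of $\sigma$ at one point of the straight edge of $\Delta_1$, provided it takes the edge to the boundary and the point into $O_1$.
\end{lemma}

\begin{proof}
A closed disc in a connected surface can be enlarged to a disc of any area less than that of the surface. By induction we find nested discs $\Delta_j'\subset O_j$ with $\area\Delta_j'=\area\Delta_j$. Choose a diffeomorphism matching the two families, and correct it by Moser's argument on the innermost disc and on each annulus. The proof for half discs is the same.
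\end{proof}

\subsection{Fillable domains}

An \emph{$(a,L)$-necklace} in a domain $U$ consists of the following data.
\begin{itemize}
\item A symplectic surface $S$ and a decreasing family of non-empty, compact, connected sets $S_r\subset S$, for $0\leq r\leq a$, such that
\[
\area S_r\geq L(1-r/a)
\]
and such that $N=\bigcup_r S_r\times\cD_r$ is compact.
\item An embedding $e$ of $N\subset S\times\BC$ into $U$.
\end{itemize}
We allow $S_0$ to meet $\partial S$ in finitely many points $w_j$. Near each of them we require coordinates in which $S=\{s\geq0\}$ and every $S_r$ is the segment $\{t=0\}$. The product of this segment with $\cD_a$ is called a \emph{leg}. The discs $\{w_j\}\times\cD_a$ must be mapped to $\partial U$, and the rest of $N$ to the interior. We identify $N$ with its image.

A \emph{port} at $p\in\partial U$ is a chart $\kappa$ from a neighbourhood of $0$ in $\{s\geq0\}$ onto a neighbourhood of $p$, with $\kappa(0)=p$. A leg is \emph{at $\kappa$} if $e=\kappa$ near $\{w_j\}\times\cD_a$ in the above coordinates.

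A leg can be discarded by shortening it. Necklaces can also be \emph{joined}. Suppose that an $(a,L_1)$-necklace and a disjoint $(a,L_2)$-necklace are connected by a set $\gamma\times\cD_a$ in some chart, where $\gamma$ is a planar arc. Suppose that this set meets them only over the endpoints of $\gamma$, that these endpoints lie in the sets $S_a$, and that the chart agrees there with the two embeddings. Then the union is an $(a,L_1+L_2)$-necklace. Its surface is obtained by gluing thin neighbourhoods of $\gamma$ and of the two sets $S_0$. Here we use that an immersion which is injective on a compact set is injective near it.

\begin{lemma}
\label{lem:ellipsoid}
If $U$ contains an $(a,L)$-necklace, then $E(L',a')$ embeds in the interior of $U$ for all $a'<a$ and $L'<L$.
\end{lemma}

\begin{proof}
Discard the legs. Choose $0=r_0<\dots<r_m=a'$ so finely spaced that
\[
L_j\coloneqq L'(1-r_{j-1}/a')<L(1-r_j/a)\qquad(1\leq j\leq m).
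\]
Choose nested connected open neighbourhoods $O_j$ of $S_{r_j}$ such that $e$ is defined on $O_j\times\cD_{r_j}$. Lemma \ref{lem:rearrange} gives $\sigma$ with $\sigma(\cD_{L_j})\subset O_j$. Since $E(L',a')\subset\bigcup_j\cD_{L_j}\times\cD_{r_j}$, the map $e\circ(\sigma\times\id)$ is the required embedding.
\end{proof}

Let $V\subset\partial U$ be open. We call $U$ \emph{fillable along $V$} if, for every $n\geq0$, there is an open dense set of \emph{admissible} tuples in $V^n$ with the following property.
\begin{quote}
For any ports $\kappa_1,\dots,\kappa_n$ at the points of an admissible tuple, there is $k_0$ such that the following holds. For every positive multiple $k$ of $k_0$, every $a<1/k$, and every $L<2k\vol U$, the domain $U$ contains an $(a,L)$-necklace whose legs are at $\kappa_1,\dots,\kappa_n$.
\end{quote}
If $V=\partial U$, we simply call $U$ \emph{fillable}. This property is unchanged when $\omega$ is multiplied by a positive rational number. By replacing $k_0$ with a multiple, we may always assume that $a$ is small compared with the ports.

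\begin{lemma}
\label{lem:glue}
Let $U_1,\dots,U_m\subset U$ be fillable domains with disjoint interiors and total volume $\vol U$, whose boundaries cover a dense subset of $\partial U$. Call two of them adjacent if their boundaries share a non-empty open piece of hypersurface. If the adjacency graph is connected, then $U$ is fillable.
\end{lemma}

\begin{proof}
Choose a spanning tree. Consider configurations consisting of $n$ points of $\partial U$ and, for each edge of the tree, a point of the shared hypersurface. For an open dense set of configurations, the points are distinct, each of the first $n$ lies in some $\partial U_i$, and the tuple belonging to each $U_i$ is admissible. The projection of this set to $(\partial U)^n$ is open and dense.

At each shared point choose a chart in which the two domains are $\{\pm s\geq0\}$. Use this chart as the port on one side, and its composition with $w\mapsto-w$ as the port on the other. For a common $k$, the necklaces in the $U_i$ then fit together into one necklace, and their parameters $L$ add up.
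\end{proof}

\begin{lemma}
\label{lem:slide}
\begin{enumerate}[(a)]
\item Let $\gamma_1,\dots,\gamma_n$ be disjoint characteristic arcs in the boundary of $U$, with ports $\kappa_j$ and $\kappa_j'$ at the two ends of $\gamma_j$. Suppose that the holonomy along $\gamma_j$ matches their $z$-coordinates. If $a$ is small, depending only on these data, then every $(a,L)$-necklace whose legs are at the $\kappa_j$ can be changed into one whose legs are at the $\kappa_j'$.
\item If $U$ is fillable along $V$ and every characteristic meets $V$, then $U$ is fillable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (N), there is a chart along $\gamma_j$ in which $U=\{s\geq0\}$ and which agrees at the two ends with $\kappa_j$ and $\kappa_j'$, up to translation in $t$. For small $a$, the products of $\cD_a$ with the arcs $\gamma_j$ are defined in these charts and are disjoint. Close to such a product, the necklace consists of one leg only. Replace the end of this leg by $\gamma\times\cD_a$, where the planar arc $\gamma$ runs close to $\{s=0\}$ and then descends at $\kappa_j'$. To cross a corner, do the same in a chart $\{s,t\geq0\}\times\BC$.

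(b) Every non-empty open set of tuples contains a tuple $(q_j)$ of points on distinct characteristics. Join $q_j$ by a characteristic arc to a point $p_j\in V$. The correspondence $(q_j)\mapsto(p_j)$ extends to a local diffeomorphism. So after a perturbation $(p_j)$ is admissible, and it remains so for all nearby $(q_j)$. Given ports at the $q_j$, choose matching ports at the $p_j$ and apply (a).
\end{proof}

\begin{lemma}
\label{lem:slit}
Let $U$ be fillable. Let $Z\subset U$ be a closed set which is given by $z\in[0,\infty)$ in a chart defined near $Z$. Assume that $Z\cap\partial U$ is nowhere dense in $\partial U$. Assume also that, for every $(w,z)\in Z$ in the interior of $U$, the segment $\{w\}\times[0,z]$ lies in the chart and in the interior of $U$. Then $U\setminus Z$ is fillable.
\end{lemma}

\begin{proof}
Take a necklace $N$ whose legs end away from $Z$. The segments $\{w\}\times[0,z]$ with $(w,z)\in N\cap Z$ form a compact subset $Z_0$ of the interior. Let $\rho\geq0$ be compactly supported in the interior part of the chart and equal to $1$ near $Z_0$. Along $\{\im z=0\}$, the Hamiltonian vector field of $\rho\im z$ is $\rho\,\partial/\partial\re z$. So for large $\lambda$, its time-$\lambda$ map $\varphi$ takes $Z$ into $Z\setminus Z_0$. Then $\varphi^{-1}(N)$ misses $Z$ and has the same legs as $N$.
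\end{proof}

\begin{corollary}
\label{cor:monotone}
Let $h>0$ be a smooth monotone function on $[0,A]$, and let $\hat h(x)$ be whichever of $h(x)$ and $h(A-x)$ is non-increasing. If $D(\hat h)$ over $\BD_A$ is fillable, then $D(h(x))$ is fillable over the rectangle $(0,A)\times(0,1)$, over the annulus $(0,A)\times\BR/\BZ$, and over $\BD_A$.
\end{corollary}

\begin{proof}
Lemma \ref{lem:slit} applies to $D(\hat h)$ and gives the statement for the rectangle, after a half turn of the rectangle if necessary. The other two boxes contain this one as a dense subset of full volume.
\end{proof}

\section{Affine boxes}
\label{sec:affine}

The goal of this section is to fill the toric pieces from which everything else will be built.

\begin{proposition}
\label{prop:affine}
Let $A>0$ be rational. The following domains are fillable:
\begin{enumerate}[(a)]
\item the box $D(h)$ over $\BD_A$, where $h$ is a positive affine function of $x\in[0,A]$;
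\item the box $D(c)$, for a constant $c>0$, over the interior of a compact connected planar surface with corners and of area $A$;
\item the ball $E(A,A)$.
\end{enumerate}
\end{proposition}

We say that a leg on a flat face is \emph{over} an embedding $\tau\colon\cD_a\to\BD_A$ if its port is the product of a rigid motion of the $w$-plane with $\tau$.

\begin{lemma}[Spiral]
\label{lem:spiral}
Let $\xi$ be one of the functions $x$ and $A-x$. Let $\theta>0$, and divide $\BD_A$ into $m>1/\theta$ equal open sectors. For all $a<A/m$ and $L<m\theta A$, the box $D(\theta\xi)$ over $\BD_A\setminus\{0\}$ contains an $(a,L)$-necklace with $m$ legs on the bottom, one over a disc in each sector.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$ with $3\eta<A-ma$, and put $\ell(r)=A-mr-3\eta$. The part of a sector where $\xi>A-mr-\eta$ is connected and has area greater than $r$. Applying Lemma \ref{lem:rearrange} to finely spaced values of $r$, we get an embedding $\sigma$ of $\cD_a$ into a sector such that
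\begin{equation}
\label{eq:lane}
\xi\circ\sigma>\ell(r)+\eta\quad\text{on }\cD_r\qquad(0\leq r\leq a).
\end{equation}
Fix a small $\delta>0$ and a function $0\leq\chi(t)<m\theta$ of integral $1$, supported in $(\delta,1-\delta)$. Put $G=\chi(t)\xi/m$. Its time-one map is a rotation $\varrho$ by one sector. Put $\sigma_j=\varrho^j\circ\sigma$ for $j\in\BZ/m$. For small $\beta>0$, consider the planar sets
\begin{align*}
S_r^-&=\{\delta\leq t\leq1-\delta,\ \ \beta\leq s\leq\beta+\chi(t)\ell(r)/m\},\\
S_r^+&=\{\delta\leq t\leq1-\delta,\ \ 2\beta\leq s\leq2\beta+(\theta-\chi(t)/m)\ell(r)\}.
\end{align*}
For each $j$, embed $\bigcup_rS_r^-\times\cD_r$ by $\id\times\sigma_j$, and embed $\bigcup_rS_r^+\times\cD_r$ by $f_G\circ(\id\times\sigma_j)$. Call the images $N_j^-$ and $N_j^+$. By \eqref{eq:lane}, if $\beta$ is small then
\[
N_j^-\subset\{0<s\leq G+\beta\},\qquad N_j^+\subset\{G+2\beta\leq s<\theta\xi\}.
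\]
So these $2m$ sets are disjoint and lie in the interior of the box.

Near $t=\delta$ the map $f_G$ is the identity, and near $t=1-\delta$ it is $\id\times\varrho$. We can therefore join $N_j^-$ to $N_j^+$ along $[\beta,2\beta]\times\{\delta\}\times\sigma_j(\cD_a)$. Likewise we join $N_j^+$ to $N_{j+1}^-$ along $[\beta,2\beta]\times\{1-\delta\}\times\sigma_{j+1}(\cD_a)$. The resulting sets $S_r$ are connected, and
\[
\area S_r=m\theta(1-2\delta)\ell(r)\geq m\theta(1-2\delta)(A-3\eta)(1-r/a).
\]
This is at least $L(1-r/a)$ when $\delta$ and $\eta$ are small. Finally, add the legs $[0,\beta]\times\{1/2\}\times\sigma_j(\cD_a)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:affine}]
We take $k$ large with $m=kA$ an integer. Then the bounds in Lemma \ref{lem:spiral} read $a<1/k$ and $L<2k\vol D(\theta\xi)$. We use that $\Ham_c(\BD_A)$ acts transitively on $n$-tuples of disjoint embeddings of $\cD_a$.

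\emph{Step 1: Flat boxes.} Write $D(c)=Q\times\BD_A$, where $Q$ is a rectangle, and put $\theta=c/A$. This box is the union of $D(\theta x)$ and the image of $D(\theta(A-x))$ under the half turn of $Q$. So it contains two disjoint spirals. Suppose we are given at most $m$ disjoint embeddings of $\cD_a$ in $\BD_A$, each assigned to one of the spirals. Select a different sector for each of them and apply a suitable map $\id\times\psi$. Then each given disc carries a leg of the spiral assigned to it. Discard all other legs.

Now cut $Q$ into two rectangles $Q_1$ and $Q_2$, and apply this construction to each. We obtain spirals $N_i,N_i'\subset Q_i\times\BD_A$. Let $\tau_1,\dots,\tau_n$ be disjoint embeddings of $\cD_a$, with $n+3\leq m$, and assign them to $N_1$. Choose three more such embeddings, disjoint from these and from each other. Assign one to each of the pairs
\[
(N_1,N_2),\qquad(N_1',N_2),\qquad(N_1,N_2').
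\]
Over any one of these $n+3$ discs, the spirals stay away from $\partial Q_1\cup\partial Q_2$, except for the legs over that disc. Using arcs close to $\partial Q_1\cup\partial Q_2$, we can thus join the three pairs. In the same way we lead the leg over $\tau_j$ to any chosen smooth point of $\partial Q$. This gives a single $(a,L)$-necklace, for any $L<2k\vol D(c)$, with legs over $\tau_1,\dots,\tau_n$.

\emph{Step 2: Parts (a) and (b).} Write $h=c+\theta\xi$ with $c>0$ and $\theta\geq0$. Consider ports at points of the bottom whose $z$-coordinates are distinct and non-zero. Projecting them along the characteristics gives embeddings $\tau_j$ of a small disc into $\BD_A$.

If $\theta>0$, then $D(h)$ consists of $D(c)$ with a copy of $D(\theta\xi)$ on top. For large $k$, some sector misses all the discs $\tau_j(\cD_a)$. Keep only the leg of the upper spiral in that sector, and add its disc to the list in Step 1. Lead the corresponding leg to the top of $D(c)$, where it meets the leg of the upper spiral.

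In either case we get a necklace in $D(h)$ with legs on the bottom over the $\tau_j$. Lemma \ref{lem:slide}(a) moves them to the given ports. Every characteristic meets the bottom, so (a) follows from Lemma \ref{lem:slide}(b). A surface as in (b) becomes a copy of $\BD_A$ when it is cut along finitely many arcs, so (b) follows from (a).

\emph{Step 3: Part (c).} The flow $\varphi^t$ of $A-x$ satisfies $\varphi^1=\id$. Let $F_\lambda(z)$ generate an isotopy from the identity to a given $\psi\in\Ham_c(\BD_A)$. Let $\beta$ be a function of $s/(A-x)$ which is $0$ near $0$ and $1$ near $1$. The Hamiltonian
\[
(1-\beta)F_\lambda(z)+\beta F_\lambda(\varphi^{-t}z)
\]
is constant along the characteristics of each face of $D(A-x)$. Its flow therefore preserves this box, and its time-one map equals $\id\times\psi$ near the bottom. So the legs of the spiral can be placed over any given disjoint discs, and $D(A-x)$ is fillable by Lemma \ref{lem:slide}. The substitution $(s,t)\mapsto\sqrt{s/\pi}\,e^{2\pi it}$ identifies the interior and the top of this box with a subset of full volume of $E(A,A)$. This subset contains a dense part of the boundary sphere, and (c) follows.
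\end{proof}

\section{Subgraphs of Hamiltonians on the disc}
\label{sec:subgraphs}

The main result of this section is the following.

\begin{theorem}
\label{thm:box}
Let $A$ be rational, and let $H\colon[0,1]\times\BD_A\to(0,\infty)$ be smooth and equal to a constant outside a compact set. Then $D(H)$ is fillable.
\end{theorem}

We apply Lemma \ref{lem:glue} to boxes in three ways.
\begin{itemize}
\item \emph{Slices.} A box is fillable if $[0,1]$ can be divided into intervals over which it is fillable.
\item \emph{Stacks.} If $D(H)$ and $D(G)$ are fillable, then so is $D(H\#G)$.
\item \emph{Columns.} Let $0<c_0<\inf H$, and cut $\BD_A$ along finitely many curves. If $D(H-c_0)$ is fillable over each part, then $D(H)$ is fillable, since all these columns stand on $D(c_0)$.
\end{itemize}

\begin{lemma}
\label{lem:homotopy}
Let $(K^\lambda)_{\lambda\in[0,1]}$ be a smooth family of Hamiltonians on $\BD_1$ with a common compact support and the same time-one map. If $C+K^\lambda>0$ for all $\lambda$, then $D(C+K^0)$ and $D(C+K^1)$ are symplectomorphic.
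\end{lemma}

\begin{proof}
The isotopy $f_{K^\lambda}\circ f_{K^0}^{-1}$ carries the graph of $C+K^0$ to that of $C+K^\lambda$. It is generated by a Hamiltonian $F_\lambda$ which vanishes for $z$ near $\partial\BD_1$. The isotopy preserves $t$, so $F_\lambda$ is independent of $s$. It preserves $z$ where $t=0,1$, so $F_\lambda$ vanishes there. Multiply $F_\lambda$ by a function of $s$ which is $0$ near $s=0$ and $1$ near all the graphs. The resulting flow preserves the bottom and the hyperplanes $t=0,1$, and it moves the top as before.
\end{proof}

Let $\MH$ be the Fr\'echet space of smooth Hamiltonians on $[0,1]\times\BD_1$ supported in $[0,1]\times\cD_{2/3}$. Let $\MH_0\subset\MH$ consist of those with integral zero. Both are Polish groups under $\#$.

\begin{lemma}
\label{lem:baire}
There is $n_0$ such that $D(C+K)$ is fillable for all $C>n_0$ and all $K$ in a fixed neighbourhood of $0$ in $\MH_0$.
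\end{lemma}

\begin{proof}
The Hamiltonian $\ell=x/2$ generates the half turn $R$ of $\BD_1$. For $\psi_1,\dots,\psi_{2n}\in\Ham_c(\BD_1)$, put
\begin{equation}
\label{eq:word}
P=(-\ell\circ\psi_1)\#(\ell\circ\psi_2)\#\cdots\#(-\ell\circ\psi_{2n-1})\#(\ell\circ\psi_{2n}).
\end{equation}
This Hamiltonian has compact support and integral zero. Its time-one map is $\prod_i\psi_i^{-1}R\psi_i$. These products form a non-trivial normal subgroup of the kernel of the Calabi homomorphism. By \eqref{ext:banyaga}, they make up the whole kernel.

For $n\geq3$, let $\MS_n$ be the set of those $K\in\MH_0$ for which there is a smooth family $K^\lambda$ with the following properties:
\begin{itemize}
\item $K^0=K$, and $K^1$ has the form \eqref{eq:word} with $2n$ factors;
\item all $K^\lambda$ have the same time-one map, and $|K^\lambda|\leq n$;
\item all $K^\lambda$ and all $\psi_i$ are supported in $\cD_{1-1/n}$.
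\end{itemize}
By the first paragraph and \eqref{ext:smale}, the sets $\MS_n$ cover $\MH_0$; one can increase the number of factors by taking further $\psi_i$ equal to the identity. Each $\MS_n$ is analytic, since it is the image under $((K^\lambda),(\psi_i))\mapsto K^0$ of a closed subset of a Polish space. By Baire's theorem, some $\MS_n$ is not meagre. Inverting and multiplying the families shows that $\overline K\#K'\in\MS_{2n}$ whenever $K,K'\in\MS_n$. By \eqref{ext:pettis}, the set $\MS_{n_0}$ with $n_0=2n$ is a neighbourhood of $0$.

Let $K\in\MS_{n_0}$ and $C>n_0$. By Lemma \ref{lem:homotopy}, the box $D(C+K)$ is symplectomorphic to $D(C+K^1)$. The latter is a stack of $2n_0$ boxes, each symplectomorphic to $D(C/2n_0\pm\ell)$. These are fillable by Proposition \ref{prop:affine}.
\end{proof}

Next we remove the condition on the integral.

\begin{lemma}
\label{lem:local}
There are a constant $C_0$ and a neighbourhood $\MU$ of $0$ in $\MH$ such that $D(C+K)$ is fillable for all $C\geq C_0$ and all $K\in\MU$.
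\end{lemma}

\begin{proof}
Stacks show that
\begin{equation}
\label{eq:tilted}
D(c\pm x+K)\text{ is fillable for all }c>n_0+2\text{ and all small }K\in\MH_0,
\end{equation}
because $c\pm x+K=(2\pm x)\#(c-2+K\circ\varphi^t_{\pm x})$.

Fix a smooth function $v(x)$ with $v=1$ on $[0,1/3]$, $v=0$ on $[2/3,1]$, and $\int_0^1v=1$. Let $C\geq C_0\coloneqq2n_0+6$, and let $K\in\MH$ be small, with integral $\mu$. The function $h=C/2+x+\mu v(x)$ is increasing, and
\[
h(1-x)=(C/2+1+\mu)-x+\mu\bigl(v(1-x)-1\bigr).
\]
The last term is a small element of $\MH_0$. So $D(h)$ is fillable by \eqref{eq:tilted} and Corollary \ref{cor:monotone}. Moreover
\[
\overline h\#(C+K)=C/2-x+(K-\mu v)\circ\varphi_h^t,
\]
and here too the last term is a small element of $\MH_0$. So $D(C+K)$ is a stack of two fillable boxes. The required smallness does not depend on $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:box}]
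Write $H=c+K$, where $K$ has compact support.

\emph{Step 1: $K$ is small in $C^m$ and $c$ is large.} Let $\Lambda_1,\dots,\Lambda_{16}$ be the cosets of $2\BZ^2$ in $\frac12\BZ^2$. The discs $p+\BD_{1/2}$ with $p\in\frac12\BZ^2$ cover the plane. For fixed $j$, the discs $p+\cD_1$ with $p\in\Lambda_j$ are disjoint. Choose a $2\BZ^2$-periodic partition of unity $\rho_1,\dots,\rho_{16}$ with $\rho_j$ supported in $\Lambda_j+\BD_{1/2}$. Put
\[
G_j=(\rho_1+\dots+\rho_j)K,\qquad K_j=\overline{G}_{j-1}\#G_j=(\rho_jK)\circ\varphi^t_{G_{j-1}},
\]
so that $K=K_1\#\cdots\#K_{16}$. There are universal constants $m$ and $\varepsilon_1\in(0,1)$ with the following property. If $\|K\|_{C^m}<\varepsilon_1$, then $K_j$ is a sum of translates, by points of $\Lambda_j$, of elements of $\MU$.

Assume this bound. Assume also that $c\geq C_1\coloneqq16(C_0+1)$, and that the support of $K$ has distance at least $2$ from $\partial\BD_A$. Then $D(H)$ is a stack of the boxes $D(c/16+K_j)$. Cut each of these into columns, with $c_0=1$, along the boundaries of those discs $p+\BD_1$, $p\in\Lambda_j$, on which $K_j$ is not identically zero. The columns over the discs are fillable by Lemma \ref{lem:local}. The remaining column is fillable by Proposition \ref{prop:affine}(b). Hence $D(H)$ is fillable.

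\emph{Step 2: $|K|\leq\eta_0c$, where $\eta_0=\varepsilon_1/(4C_1)$.} Cut $[0,1]$ into $n$ equal intervals. Choose $r>0$ such that $r^2$ is rational and $c/(nr^2)\in[C_1,2C_1]$. After its symplectic form is divided by $r^2$, the slice starting at time $t_0$ becomes the box of
\[
\frac{1}{nr^2}H(t_0+t/n,\,rz)
\]
over $\BD_{A/r^2}$. The constant part of this function is at least $C_1$, and the compactly supported part is bounded by $\varepsilon_1/2$. As $n\to\infty$ we have $r\to0$. So the derivatives of orders $1,\dots,m$ tend uniformly to zero, and the distance from the support to the boundary tends to infinity. For large $n$, Step 1 applies to every slice.

\emph{Step 3: The general case.} Put $\mu=\inf H$ and $\eta=\eta_0\mu/100$. By passing to slices, we may assume that $|H_t-H_0|<\eta$ for all $t$. (Reparametrizing a slice multiplies $H$, $\mu$, and $\eta$ by the same factor.) The regular values of $H_0$ are open and dense. So there is a smooth non-decreasing staircase function $\beta$ with these two properties:
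\begin{itemize}
\item $|\beta(u)-u|<\eta$ on the range of $H_0$;
\item $\beta'$ is supported in the interiors of finitely many disjoint closed intervals of regular values, each shorter than $\eta$.
\end{itemize}
Put $h=\beta\circ H_0-\mu/2$, so that $h>\mu/3$. The function $\overline h\#H=(H-h)\circ\varphi_h^t$ is within $2\eta$ of $\mu/2$ and is constant outside a compact set. Its box is fillable by Step 2. It remains to fill $D(h)$.

The preimage under $H_0$ of the chosen intervals is a finite union of compact annuli. On each annulus, $h$ is a monotone function of an area coordinate. It is constant near both boundary circles and varies by less than $3\eta$. Off the annuli, $h$ is locally constant. Shrink the annuli slightly so that all their boundary circles enclose rational area, and cut $D(h)$ into columns along these circles, with $c_0=\mu/6$. The flat columns are fillable by Proposition \ref{prop:affine}(b). Since $3\eta<\eta_0\mu/6$, the others are fillable by Step 2 and Corollary \ref{cor:monotone}.
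\end{proof}

\section{Products}
\label{sec:products}

In this section we pass from boxes to collars of arbitrary closed hypersurfaces.

\begin{theorem}
\label{thm:product}
A symplectic $4$-manifold diffeomorphic to $[0,1]\times Y$, with $Y$ closed and connected, is fillable.
\end{theorem}

We begin by choosing a disc which sees all characteristics. Fix a flow on a closed connected hypersurface $Y$ which parametrizes the characteristics. By a \emph{hit} we mean an intersection of a flow line with the disc.

\begin{lemma}
\label{lem:disc}
There are rational numbers $0<A_0<A$, a disc $\Sigma\cong\cD_A$ in $Y$ transverse to the flow, and a division of its rim $\{A_0\leq x\leq A\}$ into closed sectors $d_i$ of rational area, with the following properties.
\begin{enumerate}[(a)]
\item Every flow line meets the core $\BD_{A_0}$.
\item Each sector is labelled \emph{forward} or \emph{backward}, and both labels occur. For every point of a forward sector, the next hit lies in the core. For every point of a backward sector, the previous hit lies in the core.
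\end{enumerate}
\end{lemma}

\begin{proof}
Choose finitely many transverse discs whose interiors meet every flow line. We make them disjoint one at a time: cover the next disc by much smaller ones, and move these slightly along the flow, off each other and off the earlier discs. Then connect the discs in the pattern of a tree, using thin transverse bands along generic arcs. The result is a single transverse disc $\Sigma$. By compactness, every flow line meets its interior within bounded time in both directions.

Triples of points on a common flow line form the image of the $5$-manifold $Y\times\BR^2$ in the $9$-manifold $Y^3$. Triples of distinct points of $\partial\Sigma$ form a $3$-manifold. By multijet transversality, we can perturb $\Sigma$ so that no flow line contains three distinct points of $\partial\Sigma$. Then for each $p\in\partial\Sigma$, the next hit or the previous hit is an interior point. Otherwise two of these three points would coincide, and the flow line would be periodic without meeting the interior.

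Each of the two alternatives is an open condition on $p\in\Sigma$. So a sufficiently thin rim, divided into sufficiently small sectors, can be labelled as in (b), and then (a) holds too. If there are two consecutive hits on $\partial\Sigma$, then the first must be labelled backward and the second forward. If there are none, we may choose the labels freely. Finally, shrink $\Sigma$ and adjust the dividing curves slightly to make all areas rational.
\end{proof}

The next or previous hit, according to the label, defines an embedding of $d_i$ onto a set $d_i^*\subset\BD_{A_0}$. For either label, the union of the corresponding sets $d_i^*$ consists of disjoint closed discs with corners, because the rim contains sectors of the other label. Its complement in $\BD_{A_0}$ is therefore connected, and it has rational area.

\begin{proposition}
\label{prop:layer}
Let $Y=f^{-1}(0)$ be a closed connected regular level of a smooth function $f$ defined on a neighbourhood of $Y$ in a symplectic $4$-manifold. Then $W=\{0\leq f\leq\varepsilon\}$ is fillable for all sufficiently small $\varepsilon>0$.
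\end{proposition}

\begin{proof}
Take $\Sigma$ as in Lemma \ref{lem:disc}. After multiplying $f$ by a constant, we have a flow box chart $(s,t,z)$, defined for small $|s|$, for $|t|\leq3$, and for $z\in\cD_A$. In it $f=s$ and $\Sigma=\{s=t=0\}$, and we take the forward direction to be that of increasing $t$.

Let $\chi(t)\in[0,1]$ be smooth and even, equal to $1$ near $[-1,1]$, and positive exactly on $(-2,2)$. Let $h(x)$ be smooth and non-increasing, equal to $1/2$ near $[0,A_0]$ and to $0$ near $A$. Put $b=\chi(t)h(x)$, extended by zero.

\emph{Step 1: Collecting the layer over $\Sigma$.} Consider
\[
g=\frac{f-\varepsilon b}{1-b}.
\]
Its level $\varepsilon$ is $\{f=\varepsilon\}$, and its level $0$ is the graph $\{f=\varepsilon b\}$. Let $\varphi^\tau$ be its Hamiltonian flow. When $\varepsilon=0$, this flow parametrizes the characteristics of $Y$. By Lemma \ref{lem:disc}(a), there are $\Lambda>0$ and a function $\rho(t,z)\geq0$, compactly supported in $(-1,1)\times\BD_{A_0}$, such that
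\[
\int_0^\Lambda\rho\circ\varphi^\tau\,d\tau>0
\]
on a fixed neighbourhood of $Y$, for all small $\varepsilon\geq0$. Let $v$ be the reciprocal of this integral, and put
\[
k_\tau=v\cdot(\rho\circ\varphi^\tau),\qquad
T=\int_0^\Lambda\!\!\int_0^\tau k_\tau\circ\varphi^{-\sigma}\,d\sigma\,d\tau,\qquad
u=\rho\int_0^\Lambda v\circ\varphi^{-\tau}\,d\tau.
\]
These functions are defined near $Y$ and depend smoothly on $\varepsilon\geq0$. We have
\[
X_gT=\int_0^\Lambda(k_\tau-k_\tau\circ\varphi^{-\tau})\,d\tau=1-u,
\qquad\text{and hence}\qquad X_Tg=u-1\geq-1.
\]
Let $\psi^\lambda$ be the Hamiltonian flow of $T$, and put $Y_\lambda=\psi^\lambda(\{f=\varepsilon\})$ for $0\leq\lambda\leq\varepsilon$. On $Y_\lambda$ we have $g\geq\varepsilon-\lambda$, with equality along trajectories which avoid the support of $\rho$. As $\varepsilon\to0$, the hypersurfaces $Y_\lambda$ converge smoothly to $Y$. So for small $\varepsilon$, the hypersurface $Y_\varepsilon$ is the graph of a function $H\geq\varepsilon b$ over $Y$. This function equals $\varepsilon b$ outside a compact subset of $(-1,1)\times\BD_{A_0}$.

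For $\lambda<\varepsilon$, the hypersurface $Y_\lambda$ lies strictly above the graph of $\varepsilon b$. Let $W_\lambda$ be the region between $Y$ and $Y_\lambda$. Cutting off $T$ near $Y$ gives a symplectomorphism $W\to W_\lambda$ which is the identity near $Y$ and equals $\psi^\lambda$ near $\{f=\varepsilon\}$. In particular, the region under the graph of $H$ has volume $\vol W$.

\emph{Step 2: A model made of boxes.} Put $\tau_0=\int_1^2\chi$ and $\gamma=\tau_0^{-1}\int_\BR\chi$. Transport $h$ from $d_i$ to $d_i^*$. Define
\[
X_0=\{|t|\leq1,\ z\in\BD_{A_0},\ 0\leq s\leq H\}
\]
and, for each forward sector $d_i$,
\[
X_i=\{-1-\tau_0\leq t\leq-1,\ z\in\operatorname{int}d_i^*,\ 0\leq s\leq\varepsilon/2+\varepsilon\gamma h(z)\}.
\]
Let $X_-$ be the flat box of height $\varepsilon/2$ over the same time interval and over the rest of $\BD_{A_0}$. For the backward sectors, define $X_i$ and $X_+$ in the same way over $1\leq t\leq1+\tau_0$. The total volume of these boxes is the volume under the graph of $H$, which is $\vol W$.

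The box $X_0$ is fillable by Theorem \ref{thm:box}. Each of the other boxes $X_i$ is fillable by Theorem \ref{thm:box} and Corollary \ref{cor:monotone}. The boxes $X_\pm$ are fillable by Proposition \ref{prop:affine}(b). All of them meet $X_0$ along one of its ends, at heights $0<s<\varepsilon/2$.

Let $V\subset\partial W$ be the union of the bottom of $X_0$ and the preimage under $\psi^\varepsilon$ of the top of $X_0$. For small $\varepsilon$, every characteristic of $\partial W$ meets $V$. By Lemma \ref{lem:slide}(b), it suffices to show that $W$ is fillable along $V$.

Ports in $V$ give ports of $X_0$, where those on the top are composed with $\psi^\varepsilon$. For an open dense set of tuples, the proof of Lemma \ref{lem:glue} gives an $(a,L)$-necklace with legs at these ports, for all $a$ and $L$ required in the definition. It consists of a necklace $N_0\subset X_0$ and of necklaces $N_i\subset X_i$ and $N_\pm\subset X_\pm$, each attached to $N_0$ by one leg. We now embed this necklace in some $W_\lambda$.

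\emph{Step 3: Embedding the model.} Cut off $T$ outside a small neighbourhood of the discs in which $N_0$ meets the top of $X_0$. Apply the flow of this function for time $\lambda-\varepsilon$. If $\lambda<\varepsilon$ is close to $\varepsilon$, this places $N_0$ in $W_\lambda$. Its legs on the bottom and top are then at the images of the given ports under $W\to W_\lambda$, and its other legs are unchanged. Fix such a $\lambda$.

Reparametrizing time identifies $X_+$, without its far end, with the set $\{1\leq t<2,\ 0\leq s\leq\varepsilon\chi(t)/2\}$ over the same surface. This identification is the identity near $t=1$, and it embeds $N_+$ in $W_\lambda$. We treat $N_-$ in the same way.

Let $d_i$ be a forward sector. Let $P_i\subset Y$ be the union of the flow segments which start at $t=-2$ over $\operatorname{int}d_i$, leave the chart, and end at $t=-1$ over $d_i^*$. Define $P_i$ symmetrically for backward sectors. Each of these segments belongs to one hit in the rim and runs from there towards an adjacent hit in the core. Hence the sets $P_i$ are pairwise disjoint. Apart from their ends, they also miss the bottoms of $X_0$ and of the images of $X_\pm$.

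We describe the embedding of $N_i$ for a forward sector; the backward case is symmetric. By (N), there is a chart along $\overline P_i$, independent of $\varepsilon$, with $z\in d_i$ and $-2\leq t\leq t_i-1$ for some $t_i$. It agrees with the original chart for $t\leq2$. For $t\geq t_i-2$ it agrees with the original chart after the translation $t\mapsto t-t_i$ and the identification $d_i\cong d_i^*$. For $\eta>0$ and $0\leq r\leq1/2$, put
\[
O_r=\Bigl\{-2<t\leq t_i-1,\ \ 0<s<\eta+\varepsilon r\chi(t)+\tfrac{\varepsilon}{2}\chi(t-t_i)\Bigr\}.
\]
These sets are connected and increase with $r$. The area of $O_r$ exceeds $\tau_0(\varepsilon/2+\varepsilon\gamma r)$, which is the area of the fibre of $X_i$ over a point with $h(z)=r$.

The necklace $N_i$ is compact and meets the boundary of $X_i$ only at the end of its leg. So there are finely spaced levels $r_j$ and nested half discs $\Delta_j$, with straight edges on $\{t=-1\}$ and $\area\Delta_j<\area O_{r_j}$, such that every point $(w,z)\in N_i$ with $r_j\leq h(z)<r_{j+1}$ has $w\in\Delta_j$. Lemma \ref{lem:rearrange} gives an embedding $\sigma$ with $\sigma(\Delta_j)\subset O_{r_j}$ which is the translation by $t_i$ near the end of the leg. Then $\sigma\times\id$ embeds $N_i$ in $\{w\in O_{h(z)}\}$, still attached to $N_0$.

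This image lies over a compact subset of $\operatorname{int}d_i$ which does not depend on $\eta$, and it rises at most $\eta$ above the graph of $\varepsilon b$. For small $\eta$ it therefore lies in the interior of $W_\lambda$. By the disjointness of the sets $P_i$, for small $\eta$ it also meets the other embedded pieces only at the end of its leg. We have embedded the whole necklace in $W_\lambda\cong W$, with legs at the given ports.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Extend the symplectic form slightly beyond the boundary. By Proposition \ref{prop:layer}, for every $c$ the layers $[c,c+\varepsilon]\times Y$ and $[c-\varepsilon,c]\times Y$ are fillable for all small $\varepsilon$. Consider the set of $c\in(0,1]$ for which $[0,c]\times Y$ is fillable. It is non-empty. By Lemma \ref{lem:glue}, it contains its supremum, and this supremum cannot be less than $1$.
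\end{proof}

\section{Proof of ellipsoid embedding stability}
\label{sec:proof}

It remains to pass the critical points of a Morse function. We follow \cite[\S8]{edt}, with a small change for index $1$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
We show that $M$ is fillable. Choose a Morse function $f$ with distinct critical values which has $\partial M$ as a regular level. After composing $f$ with a diffeomorphism, we may assume that each critical point $p$ has a Darboux chart in which $\pm(f-f(p))$ is one of
\[
\pi|z_1|^2+\pi|z_2|^2,\qquad -\re z_1^2+|z_2|^2,\qquad \pi|z_1|^2-\pi|z_2|^2.
\]
Cut $M$ along the levels $f(p)\pm\delta$, for a small rational $\delta>0$. The components without critical points are fillable by Theorem \ref{thm:product}. Let $C$ be the component containing $p$. We normalize $f$ on $C$ so that it is given near $p$ by one of the three formulas.

\emph{Index $0$.} Here $C$ is the ball $E(\delta,\delta)$, which is fillable by Proposition \ref{prop:affine}(c).

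\emph{Index $2$.} Cut $C$ along $\{f=0\}$. By symmetry it suffices to consider $C\cap\{f\leq0\}$. Near $p$, but away from $p$ itself, use the coordinates $z_1$, $\mu=\pi|z_2|^2$, and $\vartheta=\arg z_2/2\pi$. In these coordinates the set is $\{\mu\geq\pi|z_1|^2\}\subset\BC\times\BR\times\BR/\BZ$ with the circle $\{z_1=0,\mu=0\}$ removed. Adding this circle gives a compact symplectic manifold with smooth boundary. On it, $f=\pi|z_1|^2-\mu$ has no critical points, so it is a product. Hence $(C\cap\{f\leq0\})\setminus\{p\}$ is fillable by Theorem \ref{thm:product}.

\emph{Index $1$.} Let $\beta(|z_1|)$ be non-decreasing, equal to $0$ near $0$ and to $1$ for $|z_1|^2\geq\delta/2$. Near $p$, move the upper boundary of $C$ to
\[
\{-\beta\re z_1^2+|z_2|^2=\delta\}.
\]
In the region where they differ, the old and the new boundary both express $|z_2|^2$ as a positive function of $z_1$. So they are isotopic, and the neighbouring piece is still a product.

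Cut $C$ along the $3$-ball $\{\re z_1=0\}$ in the chart. The map
\[
\zeta=-\frac{z_1^2}{\sqrt2\,|z_1|}
\]
takes each of the half planes $\{\pm\re z_1>0\}$ symplectomorphically onto $\BC\setminus[0,\infty)$. Near the cut, each side is now given by
\[
2\beta|\zeta|\re\zeta+|z_2|^2\leq\delta,\qquad\zeta\notin[0,\infty).
\]
Adding the slit $\zeta\in[0,\infty)$ on both sides gives a compact symplectic manifold $C'$ with smooth boundary.

The components of $C'$ are products. To see this, replace $2\beta|\zeta|$ by a positive non-decreasing function $\nu(|\zeta|)$ which is constant near $0$ and agrees with it for $|z_1|^2\geq\delta/2$. As before, this only changes the boundary by an isotopy. The function $\nu\re\zeta+|z_2|^2$ has positive derivative in the direction of $\re\zeta$, and it extends by $f$ to a function without critical points.

So the components of $C'$ are fillable by Theorem \ref{thm:product}. Along the slits, $2\beta|\zeta|\re\zeta$ is non-decreasing in $\zeta$, so Lemma \ref{lem:slit} applies. Thus the components of $C$ with the $3$-ball removed are fillable.

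\emph{Conclusion.} The fillable pieces we have found cover all of $M$ except finitely many points and disjoint $3$-balls in its interior. These do not disconnect $M$, so the adjacency graph is connected. By Lemma \ref{lem:glue}, $M$ is fillable.

Take $n=0$ in the definition of fillability and fix $k=k_0$. By Lemma \ref{lem:ellipsoid}, the ellipsoid $E=E(2k\vol M,1/k)$ has the property that $\lambda E$ embeds in the interior of $M$ for every $\lambda<1$. Since $\vol E=\vol M$, we get $p_a^E(M)\geq p_a^E(E)$ for all $a$. By \eqref{ext:bh}, the right hand side equals $1$ for all sufficiently large $a$.
\end{proof}

\end{document}
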